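\documentclass[onecolumn]{revtex4-1}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{braket}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MS}{\mathcal{M_S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\openone}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{How Much Classical Correlation Can a Partial Trace Turn into Quantum Correlation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discarding part of one party of a classically correlated state can leave quantum correlations behind. Their amount never exceeds the mutual information $I$ of the original state. We study how far this bound can be lowered for the symmetric discord, given only the dimension $L$ of the discarded system. For all classical states, in all dimensions, the discord is at most $s(L)I$, where the optimal slope satisfies $1-s(L)\geq 1/(100L^2)$ and $L^2[1-s(L)]\to1$ as $L\to\infty$. If the party concerned is maximally mixed, the upper border is exactly $(1-1/L^2)I$, for every $L$ and every $I$. One discarded qubit then converts at most three quarters of the correlations, and this fraction is optimal. For three qubits we show that the upper border of the measurement induced disturbance is the whole diagonal, while the discord stays below $0.345\,I$.
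\end{abstract}

\maketitle

\section{Introduction}

Separable states can carry correlations that no local measurement fully reveals. Quantum discord~\cite{OZ01,HV01} and the measurement induced disturbance (MID)~\cite{Luo08} are two of the quantities used to describe them; see~\cite{MV12} for a review. Unlike entanglement, these correlations can be created by local noise~\cite{SKB11,CG12}, and even by a partial trace: Li and Luo showed that every separable state is a reduction of a classically correlated one~\cite{LL08}.

Bellomo, Majtey, Plastino and Plastino~\cite{BMPP} asked how large the effect can be. Their main result is that the quantum correlations of a reduction are bounded by the mutual information of the classical parent. For three qubits they found numerically that the MID nearly fills the triangle allowed by this bound, and they left its upper border open. They also observed that the optimized measure, the symmetric discord, can lie well below the MID, and they suggested that the dimensions of the parties act as a resource. Low-dimensional examples were pursued in~\cite{BPP15,PBP15}.

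In high dimension the closest results concern the locking of classical correlations~\cite{DHLST04,HLSW04}, which is closely tied to discord~\cite{Boixo11}. Removing a system of logarithmic size can make almost all correlations inaccessible~\cite{DFHL13}. Hence no bound with slope below one holds for all reductions. In the other direction, DiVincenzo \emph{et al.}~\cite{DHLST04} showed that without an $l$-bit classical key one still retains $2^{-l}(I-l)$ of the $I$ bits available with it. This is asymptotically tight~\cite{ALPZ16}. Because of the additive term, however, a bound of this type says nothing when $I$ is comparable to the key length or smaller, as it is in~\cite{BMPP}.

Our aim is a bound with no additive term, valid for every classical state and with the right slope. To our knowledge, no slope below one was known in this generality for any nontrivial discarded system. The upper bounds are the main contribution. The states that attain them come from known uncertainty relations~\cite{ALPZ16} combined with superdense coding~\cite{BW92}. After treating arbitrary dimensions we return to three qubits.

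\section{Non-classicality indicators and the upper border}

All systems are finite dimensional and all logarithms are natural. We write $S$ for the von Neumann entropy, $h$ for the binary entropy, $D$ for the relative entropy and $\MI$ for the quantum mutual information. The symmetric discord~\cite{WPM09,GPA11} is
\begin{equation}
\MS(a,b):=\MI(a,b)-\max_{E_a\otimes E_b}I'(a,b),
\end{equation}
where $I'$ is the mutual information between the outcomes of the local POVMs $E_a$ and $E_b$. The MID $\mathcal M$ uses the eigenbases of the two marginals in place of the optimal measurements, so $\MS\leq\mathcal M$.

A classical state has the form
\begin{equation}
\rho^{ab}=\sum_{m,x}P(m,x)\ket{e_m}\bra{e_m}\otimes\ket{x}\bra{x},
\end{equation}
with $\{\ket{e_m}\}$ and $\{\ket x\}$ orthonormal bases. Let $a=a_1a_2$, and discard $a_2$, whose dimension is $L\geq2$. The bound of~\cite{BMPP} reads $\mathcal M(a_1,b)\leq\MI(a,b)$. We define $s(L)$ as the smallest constant such that
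\begin{equation}\label{eq:slope}
\MS(a_1,b)\leq s(L)\,\MI(a,b)
\end{equation}
for all classical states and all dimensions of $a_1$ and $b$. A channel with $L$ Kraus operators is an isometry followed by such a partial trace, so Eq.~\eqref{eq:slope} also limits the discord that local noise of this kind can create.

Denote the marginals of $P$ by $r_m$ and $p_x$, and put
\begin{equation}
\omega_m:=\tr_{a_2}\ket{e_m}\bra{e_m},\qquad
\rho_x:=\sum_mP(m|x)\,\omega_m,\qquad
\sigma:=\sum_mr_m\omega_m .
\end{equation}
The dimension $L$ enters through two facts:
\begin{equation}\label{eq:frame}
\operatorname{rank}\omega_m\leq L,\qquad \sum_m\omega_m=L\,\id .
\end{equation}
We abbreviate $I:=\MI(a,b)$ and $\chi:=\MI(a_1,b)=\sum_xp_xD(\rho_x\|\sigma)$. Every measurement on $b$ can be simulated from the value of $x$. Therefore $\MS(a_1,b)=\chi-J$, where $J$ is the accessible information of the ensemble $\{p_x,\rho_x\}$. The correlations that are \emph{not} converted into discord are
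\begin{equation}
\Gamma:=I-\MS(a_1,b)=\Delta+J,\qquad \Delta:=I-\chi\geq0 .
\end{equation}
Our task is to bound $\Gamma$ from below.

Finally, let $g=g_{mx}:=P(m,x)/(r_mp_x)$, and let $\Ex$ denote the average with weights $r_mp_x$, omitting terms of weight zero. Then $I=\Ex\,\varphi(g)$, with $\varphi(g):=g\ln g-g+1$.

\section{Quantum correlations of reductions in any dimension}

\begin{theorem}\label{thm:main}
Let $L\geq2$.
\begin{enumerate}
\item[(i)] The optimal slope satisfies
\begin{equation}
\frac1{100L^2}\leq1-s(L)\leq\frac1{L^2},\qquad
1-s(L)=\frac{1-O(1/\sqrt{\ln L})}{L^2}.
\end{equation}
\item[(ii)] If $\rho^a$ is maximally mixed, then $\MS(a_1,b)\leq(1-L^{-2})\,\MI(a,b)$. For arbitrary $\rho^a$, the same bound holds with $h(L^{-2})$ added to its right side.
\item[(iii)] For every $I_0>0$, the supremum of $\MS(a_1,b)$ over the classical states with $\rho^a$ maximally mixed and $\MI(a,b)=I_0$ equals $(1-L^{-2})I_0$.
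\end{enumerate}
\end{theorem}

We prove (ii) in Sec.~\ref{sec:rec}, the lower bounds on $1-s(L)$ in Secs.~\ref{sec:lemma} and~\ref{sec:gen}, and (iii) in Sec.~\ref{sec:opt}. Part (iii) implies $1-s(L)\leq L^{-2}$.

\subsection{Bounds from a recovery measurement}\label{sec:rec}

We use the following result of Sutter, Berta and Tomamichel~\cite{SBT17}. For a channel $\mathcal N$ and a state $\xi$, the averaged rotated Petz map $\mathcal R$ of~\cite{JRSWW18} depends only on $\mathcal N$ and $\xi$, satisfies $\mathcal R\mathcal N(\xi)=\xi$, and obeys
\begin{equation}
D(\rho\|\xi)-D(\mathcal N\rho\|\mathcal N\xi)\geq D_{\mathbb M}(\rho\|\mathcal R\mathcal N\rho)
\end{equation}
for all $\rho$ supported within the support of $\xi$. Here $D_{\mathbb M}$ is the largest relative entropy between the outcome distributions of a measurement.

Take $\mathcal N=\tr_{a_2}$ and $\xi=\rho^a$. Measure $a_1$ by applying $\mathcal R$ and reading out the basis $\{\ket{e_m}\}$. The joint law of the outcome and $x$ has marginals $r$ and $p$, so we may write it as $Q(m,x)=r_mp_xq_{mx}$. The quoted inequality gives $\Delta\geq D(P\|Q)$, and by definition $J\geq\Ex\,\varphi(q)$. Hence
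\begin{equation}\label{eq:rec}
\Gamma\geq\Ex\,F(g,q),\qquad F(g,q):=g\ln\frac gq-g+q+\varphi(q).
\end{equation}
Since $g\ln(g/q)-g+q\geq(\sqrt g-\sqrt q)^2$ and $\varphi(q)\geq(\sqrt q-1)^2$, we obtain
\begin{equation}\label{eq:hell}
H:=\Ex(\sqrt g-1)^2\leq2\Gamma .
\end{equation}

\begin{lemma}\label{lem:scalar}
If $0<\delta\leq1/4$, $g\geq0$ and $q\geq\delta g$, then $F(g,q)\geq\delta\varphi(g)$.
\end{lemma}

\begin{proof}
The function $F$ is convex in $q$. Its unconstrained minimum $\psi(g)$ is reached at $q=e^{t-1}$, where $t\geq0$ solves $te^{t-1}=g$.

If $t\geq1/\delta$, this point is at most $\delta g$. The constrained minimum is then at $q=\delta g$, where
\[
F-\delta\varphi(g)=(1-\delta)\bigl[1+g(\ln\delta^{-1}-1)\bigr]\geq0 .
\]

If $t\leq1/\delta$, we use $\psi'(g)-\delta\varphi'(g)=(1-\delta)\ln t-\delta(t-1)$. This expression is concave in $t$, vanishes at $t=1$, and is positive at $t=1/\delta$. It is therefore nonpositive on $(0,1]$ and nonnegative on $[1,1/\delta]$. As $t=1$ corresponds to $g=1$, where $\psi=\varphi=0$, we get $\psi\geq\delta\varphi$.
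\end{proof}

To prove Theorem~\ref{thm:main}(ii), put $\delta=L^{-2}$ and consider the POVM $\{\omega_m/L\}$. On the state $\omega_m$ it returns $m$ with probability $\tr\omega_m^2/L\geq\delta$. If $\rho^a$ is maximally mixed, then $\mathcal R(X)=X\otimes\id/L$, and this POVM is exactly the recovery measurement. Thus $q\geq\delta g$, and Eq.~\eqref{eq:rec} with Lemma~\ref{lem:scalar} gives $\Gamma\geq\delta I$.

For arbitrary $\rho^a$ we adapt the key-guessing argument of~\cite{DHLST04}. The outcome of the same POVM can be simulated using a coin, independent of $(m,x)$, which passes on $m$ unchanged with probability $\delta$. The outcome and the coin together carry at least $\delta I$ of information about $x$. The coin accounts for at most $h(\delta)$. Hence $\Gamma\geq J\geq\delta I-h(\delta)$, which proves (ii).

\subsection{An operator inequality}\label{sec:lemma}

For a general marginal the POVM $\{\omega_m/L\}$ is no longer adequate. A rare signal $m$ can be drowned by false alarms from eigenspaces where $\sigma$ is large. The detector for $m$ must avoid these eigenspaces, and the threshold depends on $m$. The next lemma shows, in dual form, that all these constraints can be met together at little cost.

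The proof uses a triangular factorization, a classical tool for nested projections~\cite{Arv75}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:chol}
Let $\omega_m$ be finitely many states of rank at most $L$, with $\sum_m\omega_m\leq L\id$. Let $\sigma,Y\geq0$ be operators, let $u_m,\kappa_m,\lambda_m\geq0$, and let $\Pi_m$ project onto the eigenspaces of $\sigma$ with eigenvalue at most $\lambda_m$. Suppose that, for some $0<\eta<1$ and all $m$,
\begin{equation}\label{eq:hyp}
\tr\Pi_m\omega_m\geq1-\eta,\qquad Y+\kappa_m\sigma\geq u_m\omega_m .
\end{equation}
Then, for every $M>1$,
\begin{equation}\label{eq:chol}
\alpha\Bigl(\sum_mu_m\Bigr)^{1/2}\leq\beta L\sqrt{\tr Y}+\Bigl(L\sum_m\kappa_m\lambda_m\Bigr)^{1/2},
\end{equation}
where
\begin{equation}
\alpha:=1-\eta-\sqrt{\frac{\eta(M-1)}{\ln M}},\qquad \beta:=1+\frac5{2\sqrt{\ln M}}.
\end{equation}
\end{lemma}

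\begin{proof}
Work in an eigenbasis of $\sigma$, ordered by increasing eigenvalue. For $\tau>0$, let $A:=\max(1,Y/\tau)$ and $\ell(\tau):=\ln\det A$. Since $\int_0^y\ln(y/\tau)\,d\tau=y$,
\begin{equation}\label{eq:layer}
\int_0^\infty\ell(\tau)\,d\tau=\tr Y .
\end{equation}

Write $A=CC^\dagger$, with $C$ lower triangular and with positive diagonal, and put $Z:=C^{-1}$. Then $Z^\dagger Z=A^{-1}\leq\id$, and $V:=A^{1/2}Z^\dagger$ is unitary. Moreover, $Z^\dagger$ maps the range of every $\Pi_m$ into itself. Because $Z$ is a triangular contraction,
\begin{equation}\label{eq:Z}
\|\id-Z\|_2^2\leq2\sum_i(1-Z_{ii})\leq-2\sum_i\ln Z_{ii}=\ell(\tau).
\end{equation}
The inequality $(1-e^{-t})^2\leq t/2$, valid for $t\geq0$, gives $\|\id-A^{-1/2}\|_2^2\leq\ell(\tau)/4$. From $V=Z^\dagger+(\id-A^{-1/2})V$ we then get
\begin{equation}\label{eq:V}
\|\id-V\|_2\leq\tfrac32\sqrt{\ell(\tau)} .
\end{equation}

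Fix $m$, and put $w_m:=\omega_m^{1/2}$ and $B:=Z^\dagger\Pi_mw_m$. The range of $B$ lies in that of $\Pi_m$, and $\|B\|_2\leq1$. Multiply the second condition in \eqref{eq:hyp} by $B^\dagger$ on the left and by $B$ on the right, and take the trace. This gives
\[
\sqrt{u_m}\,\|w_mB\|_2\leq\|Y^{1/2}B\|_2+\sqrt{\kappa_m\lambda_m}.
\]
On the left side, $w_mB$ has rank at most $L$, so
\[
\sqrt L\,\|w_mB\|_2\geq|\tr w_mZ^\dagger\Pi_mw_m|\geq1-\eta-\|(\id-Z)w_m\|_2 .
\]
On the right side, $Y^{1/2}B=\min(Y,\tau)^{1/2}\,V\Pi_mw_m$, and
\[
V\Pi_mw_m=w_m-(\id-V)w_m-V(\id-\Pi_m)w_m .
\]
Therefore $\|Y^{1/2}B\|_2\leq\|Y^{1/2}w_m\|_2+\sqrt\tau\,\|(\id-V)w_m\|_2+\sqrt{\tau\eta}$. For every $\tau\geq u_m/L$, these estimates combine to
\begin{equation}\label{eq:each}
(1-\eta)\sqrt{\frac{u_m}L}\leq\|Y^{1/2}w_m\|_2+\sqrt\tau\,\|(\id-Z)w_m\|_2+\sqrt\tau\,\|(\id-V)w_m\|_2+\sqrt{\tau\eta}+\sqrt{\kappa_m\lambda_m}.
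\end{equation}

Discard the indices with $u_m=0$. Take the $L^2$ norm of \eqref{eq:each}, summing over $m$ and averaging over $\tau\in[u_m/L,\,Mu_m/L]$ with the probability measure $d\tau/(\tau\ln M)$. Note that $Z$ and $V$ depend on $\tau$ but not on $m$. By $\sum_m\omega_m\leq L\id$ and Eqs.~\eqref{eq:layer}--\eqref{eq:V}, the squared norms of the five terms on the right are at most
\[
L\tr Y,\qquad\frac{L\tr Y}{\ln M},\qquad\frac{9L\tr Y}{4\ln M},\qquad
\frac{\eta(M-1)}{\ln M}\sum_m\frac{u_m}L,\qquad\sum_m\kappa_m\lambda_m .
\]
The triangle inequality, multiplied by $\sqrt L$, is Eq.~\eqref{eq:chol}.
\end{proof}

\subsection{The bound for arbitrary marginals}\label{sec:gen}

Fix $G\geq16$, $0<\eta<1$ and $M>1$ such that $\alpha>0$. In this subsection we keep only the indices with $r_m>0$. A primed sum runs over the pairs $(m,x)$ with $g_{mx}>G$. Define
\begin{equation}
\varepsilon:={\sum_{m,x}}'P(m,x),\qquad
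U_m:={\sum_x}'P(m,x)\ln\frac{g_{mx}}G,\qquad U:=\sum_mU_m .
\end{equation}

\emph{Step 1: only large values of $g$ matter.}
For $g>G$ we have $g\leq\frac{16}9(\sqrt g-1)^2$, so Eq.~\eqref{eq:hell} gives
\begin{equation}\label{eq:eps}
\varepsilon\leq4\Gamma .
\end{equation}
For $g\leq G$ we have $\varphi(g)\leq(g-1)^2\leq(\sqrt G+1)^2(\sqrt g-1)^2$. For $g>G$ we have $\varphi(g)\leq g\ln(g/G)+g\ln G$. Hence
\begin{equation}\label{eq:step1}
I\leq U+\bigl[4\ln G+2(\sqrt G+1)^2\bigr]\Gamma .
\end{equation}

\emph{Step 2: correlations that survive the trace lie where $\sigma$ is small.}
Frenkel's formula~\cite{Fre23}, in the form given in~\cite{HT24}, states that
\begin{equation}
D(\rho\|\xi)=\int_1^\infty\Bigl[\frac{\tr(\rho-\gamma\xi)_+}\gamma+\frac{\tr(\xi-\gamma\rho)_+}{\gamma^2}\Bigr]d\gamma ,
\end{equation}
where $X_+$ is the positive part of $X$. Neither term in the integrand increases under a partial trace. Keeping only the first term, and only $\gamma\geq2G$, we obtain
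\begin{equation}\label{eq:fre}
\Delta\geq\int_{2G}^\infty\Ex(g-\gamma)_+\frac{d\gamma}\gamma-\sum_xp_x\int_{2G}^\infty\tr(\rho_x-\gamma\sigma)_+\frac{d\gamma}\gamma .
\end{equation}
For $g>G$, the integral $\int_{2G}^\infty(g-\gamma)_+\,d\gamma/\gamma$ is at least $g\ln(g/G)-2g$. The first term in \eqref{eq:fre} is thus at least $U-2\varepsilon$.

For the second term we use a harmonic-mean form of the Nussbaum--Szko{\l}a bound~\cite{NS09,CL26}. If $X=\sum_m\xi_m\ket{e_m}\bra{e_m}$ and $X'=\sum_i\xi_i'\ket{f_i}\bra{f_i}$ are spectral decompositions of positive semidefinite operators, then
\begin{equation}\label{eq:NS}
\tr(X-X')_+\leq\sum_{m,i}|\braket{e_m|f_i}|^2\frac{\xi_m^2}{\xi_m+\xi_i'},
\end{equation}
with $0/0:=0$. Indeed, for any projector $\Pi$,
\[
\tr X(\id-\Pi)+\tr X'\Pi=\sum_{m,i}\bigl[\xi_m|\bra{e_m}(\id-\Pi)\ket{f_i}|^2+\xi_i'|\bra{e_m}\Pi\ket{f_i}|^2\bigr]
\geq\sum_{m,i}|\braket{e_m|f_i}|^2\frac{\xi_m\xi_i'}{\xi_m+\xi_i'},
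\]
and the minimum of the left side is $\tr X-\tr(X-X')_+$.

Choose $X=\sum_{m:\,g_{mx}>\gamma/2}P(m|x)\ket{e_m}\bra{e_m}$ and $X'=\frac\gamma{2L}\,\sigma\otimes\id$. Then $\rho_x-\gamma\sigma\leq\tr_{a_2}(X-X')$. Let $\nu_m$ be the distribution of the eigenvalue of $\sigma$ in the state $\omega_m$. It has no atom at zero, because $r_m\omega_m\leq\sigma$. Equation~\eqref{eq:NS} gives
\[
\tr(\rho_x-\gamma\sigma)_+\leq\sum_{m:\,g_{mx}>\gamma/2}P(m|x)\int\frac{\nu_m(d\lambda)}{1+\gamma\lambda/[2LP(m|x)]}.
\]
Now integrate against $d\gamma/\gamma$. A given pair $(m,x)$ contributes only for $2G\leq\gamma<2g_{mx}$. We may either bound the fraction by one or extend the integral to infinity. The second term in \eqref{eq:fre} is therefore at most $\sum_m\int\min\{U_m,u_m(\lambda)\}\,\nu_m(d\lambda)$, where
\begin{equation}
u_m(\lambda):={\sum_x}'P(m,x)\ln\Bigl(1+\frac{LP(m|x)}{G\lambda}\Bigr).
\end{equation}

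Let $\lambda_m$ be the smallest number with $\nu_m([0,\lambda_m])\geq1-\eta$, and put $u_m:=u_m(\lambda_m)$. Then $\nu_m([\lambda_m,\infty))\geq\eta$, and $u_m(\lambda)$ is nonincreasing. So the last integral is at most $(1-\eta)U_m+\eta u_m$. Equations~\eqref{eq:eps} and~\eqref{eq:fre} now yield
\begin{equation}\label{eq:step2}
U\leq\sum_mu_m+\frac{\Delta+2\varepsilon}\eta\leq\sum_mu_m+\frac{9\Gamma}\eta .
\end{equation}

\emph{Step 3: a fraction of these correlations is accessible.}
Put $T_{mx}:=\ln[1+LP(m|x)/(G\lambda_m)]$ if $g_{mx}>G$, and $T_{mx}:=0$ otherwise. Let $\kappa_m:=\sum_xp_x(e^{T_{mx}}-1)$, so that
\begin{equation}\label{eq:kappa}
\sum_m\kappa_m\lambda_m=L\varepsilon/G .
\end{equation}
Take any operators $\Lambda_m\geq0$ with $\sum_m\Lambda_m\leq\id$, and complete them to a POVM by one further outcome, for which $T:=0$. Apply the inequality $y\ln(y/z)-y+z\geq yT-z(e^T-1)$ to each term of the mutual information of this measurement. Using $T_{mx}\geq0$ and $\rho_x\geq P(m|x)\omega_m$, we find
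\[
J\geq\sum_{m,x}p_x\bigl[T_{mx}\tr\Lambda_m\rho_x-(e^{T_{mx}}-1)\tr\Lambda_m\sigma\bigr]
\geq\sum_m\tr\Lambda_m(u_m\omega_m-\kappa_m\sigma).
\]
By semidefinite duality, as in minimum-error discrimination~\cite{YKL75}, the maximum of the right side over $\{\Lambda_m\}$ equals the minimum of $\tr Y$ over all $Y\geq0$ with $Y\geq u_m\omega_m-\kappa_m\sigma$ for every $m$. Hence there is a $Y$ that satisfies \eqref{eq:hyp} and has $\tr Y\leq J\leq\Gamma$. Lemma~\ref{lem:chol}, with Eqs.~\eqref{eq:frame}, \eqref{eq:eps} and~\eqref{eq:kappa}, gives
\begin{equation}\label{eq:step3}
\sum_mu_m\leq L^2\,\frac{(\beta+2/\sqrt G)^2}{\alpha^2}\,\Gamma .
\end{equation}

\emph{Step 4: choice of the parameters.}
Combining Eqs.~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3}, we arrive at
\begin{equation}\label{eq:final}
I\leq\Bigl[L^2\,\frac{(\beta+2/\sqrt G)^2}{\alpha^2}+\frac9\eta+4\ln G+2(\sqrt G+1)^2\Bigr]\Gamma .
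\end{equation}
For $\eta=1/12$, $M=e$ and $G=16$ we have $\alpha>0.538$ and $\beta=7/2$. The bracket is then below $56L^2+170$, which is at most $100L^2$ for $L\geq2$.

For large $L$, take $\eta=1/L$, $M=\sqrt L$ and $G=16L$. Then $\alpha=1-O(L^{-1/4})$ and $\beta=1+O(1/\sqrt{\ln L})$, while the last three terms are $O(L)$. The bracket is $L^2[1+O(1/\sqrt{\ln L})]$. This proves both lower bounds on $1-s(L)$.

\subsection{States that reach the border}\label{sec:opt}

Adamczak, Lata{\l}a, Pucha{\l}a and \.Zyczkowski~\cite{ALPZ16} proved that there is a universal constant $C_0$ with the following property. For every $K\geq2$ and all sufficiently large $n$, there are unitaries $W_1,\dots,W_K$ on $\mathbb C^n$ such that
\begin{equation}\label{eq:eur}
\frac1K\sum_{k=1}^KS_k(\psi)\geq\Bigl(1-\frac1K\Bigr)\ln n-C_0
\end{equation}
for every unit vector $\psi$. Here $S_k(\psi)$ is the Shannon entropy of the distribution $\{|\bra\psi W_k\ket j|^2\}_j$.

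Take $K=L^2$ and $a_1=\mathbb C^n\otimes\mathbb C^L$. Let $\{\ket{\Phi_k}\}_{k=1}^K$ be an orthonormal basis of maximally entangled states of $\mathbb C^L\otimes a_2$. The $N=nL^2$ vectors
\begin{equation}
\ket{e_m}=W_k\ket j\otimes\ket{\Phi_k},\qquad m=(j,k),
\end{equation}
form an orthonormal basis of $a$. Choose $m$ uniformly. Let $x=m$ with probability $t$, and let $x$ be an erasure symbol otherwise. Then $\rho^a$ is maximally mixed and $I=t\ln N$. For large $n$ we can set $t=I_0/\ln N$.

Since $\omega_m=W_k\ket j\bra jW_k^\dagger\otimes\id/L$, we have $\chi=t\ln n$. To compute $J$ it suffices to consider rank-one POVMs $\{c_y\ket{\psi_y}\bra{\psi_y}\}$ on $\mathbb C^n$, for which $\sum_yc_y=n$. By Eq.~\eqref{eq:eur}, such a POVM yields the information
\[
t\sum_y\frac{c_y}n\Bigl[\ln n-\frac1K\sum_kS_k(\psi_y)\Bigr]\leq t\Bigl(\frac{\ln n}{L^2}+C_0\Bigr).
\]
Therefore
\begin{equation}\label{eq:lock}
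\MS(a_1,b)\geq I_0\,\frac{(1-L^{-2})\ln n-C_0}{\ln n+2\ln L},
\end{equation}
which tends to $(1-L^{-2})I_0$ as $n\to\infty$. Together with (ii), this proves (iii) and completes the proof of Theorem~\ref{thm:main}.

\subsection{Reducing both parties}

\begin{corollary}
Let $a=a_1a_2$ and $b=b_1b_2$, with $\dim a_2=L_a$ and $\dim b_2=L_b$. Put $\delta_a:=1-s(L_a)$ and $\delta_b:=1-s(L_b)$. Every classical state satisfies $\MS(a_1,b_1)\leq(1-\delta_a\delta_b)\,\MI(a,b)$.
\end{corollary}

\begin{proof}
Applied to $b$, Eq.~\eqref{eq:slope} provides a measurement on $b_1$, with outcome $y$, such that
\[
\MI(a,b)-\MI(a,b_1)+\MI(a,y)\geq\delta_b\,\MI(a,b).
\]
The state of $a$ and $y$ is again classical. So there is a measurement on $a_1$, with outcome $z$, such that
\[
\MI(a,y)-\MI(a_1,y)+\MI(z,y)\geq\delta_a\,\MI(a,y).
\]
Data processing for the conditional mutual information gives $\MI(a,y)-\MI(a_1,y)\leq\MI(a,b_1)-\MI(a_1,b_1)$. Hence
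\[
\MI(a,b)-\MI(a_1,b_1)+\MI(z,y)\geq\MI(a,b)-\MI(a,b_1)+\delta_a\,\MI(a,y)\geq\delta_a\delta_b\,\MI(a,b).\qedhere
\]
\end{proof}

\section{Classical bipartite states of three qubits}

We now take $a_1$, $a_2$ and $b$ to be qubits, as in~\cite{BMPP}. Here the two indicators have very different borders.

\begin{theorem}\label{thm:three}
Consider all classical states of three qubits.
\begin{enumerate}
\item[(i)] For each $I_0\in[0,\ln2]$, the supremum of $\mathcal M(a_1,b)$ at $\MI(a,b)=I_0$ equals $I_0$.
\item[(ii)] Every such state satisfies $\MS(a_1,b)\leq0.345\,\MI(a,b)$.
\end{enumerate}
\end{theorem}

\begin{enumerate}
\item \emph{Border of the MID.} For $0<c<1$, let $\ket{\psi_\pm}$ have Bloch vectors $(\pm\sqrt{1-c^2},0,c)$. Put $\ket{e_+}=\ket{\psi_+}\ket0$, $\ket{e_-}=\ket{\psi_-}\ket1$ and $P(\pm,x)=[1\pm(-1)^xz]/4$. Then $I=\ln2-h((1+z)/2)$, which covers $[0,\ln2]$ as $z$ runs over $[0,1]$.

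The marginal of $a_1$ is nondegenerate, and its eigenbasis is the computational basis. In that basis $\rho_0$ and $\rho_1$ give identical statistics. Thus $\mathcal M(a_1,b)=\chi$, whichever basis is used on $b$. As $c\to0$ we have $\chi\to I$, which proves (i).

\item \emph{Bound on the discord.} We may assume that both $p_x$ are positive and that $\rho_0\neq\rho_1$. The line through these two states meets the Bloch sphere at pure states $\psi_0$ and $\psi_1$, with overlap $c=|\braket{\psi_0|\psi_1}|<1$. Write $\rho(w):=(1-w)\psi_0+w\psi_1$ and $\rho_x=\rho(w_x)$. For a function $f$, define
\[
\mathcal J[f]:=f\Bigl(\sum_xp_xw_x\Bigr)-\sum_xp_xf(w_x).
\]
This is nonnegative when $f$ is concave between $w_0$ and $w_1$. We compare $I$, $\chi$ and $J$ with $I_*:=\mathcal J[h]$.

First, $I_*\leq I$. This is an instance of Matsumoto's minimal reverse test~\cite{Mat13}, and it has a short direct proof. Let $P_w$ be the affine interpolation with $P_{w_x}=P(\cdot|x)$. Then $\rho(w)=\sum_mP_w(m)\omega_m$, and $I$ is $\mathcal J$ applied to the entropy of $P_w$. Define $O$ by $O\ket{\psi_0}=-\ket{\psi_0}/(1-w)$ and $O\ket{\psi_1}=\ket{\psi_1}/w$. Both $\tr O\rho'(w)$ and $\tr O\rho(w)O^\dagger$ equal $1/[w(1-w)]$. By the Cauchy--Schwarz inequality,
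\[
|\tr O\rho'(w)|^2\leq\sum_m\frac{P_w'(m)^2}{P_w(m)}\;\tr O\rho(w)O^\dagger .
\]
The sum is minus the second derivative of the entropy of $P_w$, and it is at least $1/[w(1-w)]=-h''(w)$. The claim follows.

Second, $\chi\leq y(c)I_*$, where
\[
y(R):=(1-R^2)\frac{\operatorname{artanh}R}R=1-\sum_{k\geq1}\frac{2R^{2k}}{4k^2-1}.
\]
Indeed, the Bloch radius of $\rho(w)$ satisfies $R^2=c^2+(1-c^2)(2w-1)^2$, and differentiation gives
\[
-w(1-w)\frac{d^2}{dw^2}S(\rho(w))=1-c^2\,\frac{1-y(R)}{R^2}\leq y(c).
\]
The inequality holds because $[1-y(R)]/R^2$ is increasing and $R\geq c$.

Third, unambiguous discrimination~\cite{Iva87,Per88} identifies each of $\psi_0$ and $\psi_1$ with probability $1-c$, and is otherwise inconclusive. It acts as an erasure channel, so $J\geq(1-c)I_*$.

Together these three facts give
\begin{equation}\label{eq:three}
\MS(a_1,b)\leq[y(c)-1+c]\,I_*\leq\Bigl(c-\frac23c^2-\frac2{15}c^4\Bigr)I .
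\end{equation}
Since $c^4\geq\frac45c^2-\frac4{25}$, the last factor is at most $c-\frac{58}{75}c^2+\frac8{375}\leq\frac{75}{232}+\frac8{375}<0.345$. This proves (ii).
\end{enumerate}

Equation~\eqref{eq:three} also shows that the family used in (i) has $\MS\leq cI$. Along this family the MID approaches its upper border while the discord vanishes.

We have not determined the best constant in (ii). Two equiprobable pure states with overlap $1/\sqrt2$, whose accessible information is known~\cite{Lev95}, show that it exceeds $0.2$.

\section{Conclusions}

For the optimized indicator, the unit slope in the bound of~\cite{BMPP} can always be lowered. Discarding an $L$-dimensional system leaves at least a fraction of order $1/L^2$ of the correlations either lost or classically accessible, however large the parties and however weak their correlations. This fraction is exactly $1/L^2$ for a maximally mixed party, and asymptotically $1/L^2$ in general. The exponent two reflects superdense coding, since the discarded system can hold $L^2$ different keys.

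The results also quantify the proposal that dimension is a resource. For fixed $L$, $\dim a_1=d$ and unrestricted $b$, the largest discord of a reduction is $(1-L^{-2})\ln d+O_L(1)$. The upper bound follows from Theorem~\ref{thm:main}(ii) and $I\leq\ln(dL)$. The lower bound follows from the construction of Sec.~\ref{sec:opt} with $t=1$ and $n=\lfloor d/L\rfloor$.

Three questions remain open: the exact value of $s(L)$ at fixed $L$ for arbitrary marginals, the optimal slope when both parties are reduced, and the exact discord border for three qubits.

\begin{thebibliography}{99}

\bibitem{OZ01} H. Ollivier, W.H. Zurek, Phys. Rev. Lett. {\bf 88}, 017901 (2001).
\bibitem{HV01} L. Henderson, V. Vedral, J. Phys. A {\bf 34}, 6899 (2001).
\bibitem{Luo08} S. Luo, Phys. Rev. A {\bf 77}, 022301 (2008).
\bibitem{MV12} K. Modi, A. Brodutch, H. Cable, T. Paterek, V. Vedral, Rev. Mod. Phys. {\bf 84}, 1655 (2012).
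\bibitem{SKB11} A. Streltsov, H. Kampermann, D. Bru\ss, Phys. Rev. Lett. {\bf 107}, 170502 (2011).
\bibitem{CG12} F. Ciccarello, V. Giovannetti, Phys. Rev. A {\bf 85}, 010102(R) (2012).
\bibitem{LL08} N. Li, S. Luo, Phys. Rev. A {\bf 78}, 024303 (2008).
\bibitem{BMPP} G. Bellomo, A.P. Majtey, A.R. Plastino, A. Plastino, \emph{Quantum correlations from classically correlated states}, arXiv:1504.02127.
\bibitem{BPP15} G. Bellomo, A. Plastino, A.R. Plastino, \emph{Classical extension of quantum-correlated separable states}, arXiv:1504.02077.
\bibitem{PBP15} A. Plastino, G. Bellomo, A.R. Plastino, \emph{Quantum state space-dimension as a quantum resource}, arXiv:1505.05455.
\bibitem{DHLST04} D.P. DiVincenzo, M. Horodecki, D.W. Leung, J.A. Smolin, B.M. Terhal, Phys. Rev. Lett. {\bf 92}, 067902 (2004).
\bibitem{HLSW04} P. Hayden, D. Leung, P.W. Shor, A. Winter, Commun. Math. Phys. {\bf 250}, 371 (2004).
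\bibitem{Boixo11} S. Boixo \emph{et al.}, \emph{Quantum locking of classical correlations and quantum discord of classical-quantum states}, arXiv:1105.2768.
\bibitem{DFHL13} F. Dupuis, J. Florjanczyk, P. Hayden, D. Leung, \emph{Locking classical information}, arXiv:1011.1612.
\bibitem{ALPZ16} R. Adamczak, R. Lata{\l}a, Z. Pucha{\l}a, K. \.Zyczkowski, J. Math. Phys. {\bf 57}, 032204 (2016); arXiv:1412.7065.
\bibitem{BW92} C.H. Bennett, S.J. Wiesner, Phys. Rev. Lett. {\bf 69}, 2881 (1992).
\bibitem{WPM09} S. Wu, U.V. Poulsen, K. M{\o}lmer, Phys. Rev. A {\bf 80}, 032319 (2009).
\bibitem{GPA11} D. Girolami, M. Paternostro, G. Adesso, J. Phys. A {\bf 44}, 352002 (2011).
\bibitem{SBT17} D. Sutter, M. Berta, M. Tomamichel, Commun. Math. Phys. {\bf 352}, 37 (2017); arXiv:1604.03023.
\bibitem{JRSWW18} M. Junge, R. Renner, D. Sutter, M.M. Wilde, A. Winter, Ann. Henri Poincar\'e {\bf 19}, 2955 (2018).
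\bibitem{Arv75} W. Arveson, J. Funct. Anal. {\bf 20}, 208 (1975).
\bibitem{Fre23} P.E. Frenkel, Quantum {\bf 7}, 1102 (2023).
\bibitem{HT24} C. Hirche, M. Tomamichel, Commun. Math. Phys. {\bf 405}, 208 (2024).
\bibitem{NS09} M. Nussbaum, A. Szko{\l}a, Ann. Statist. {\bf 37}, 1040 (2009).
\bibitem{CL26} H.-C. Cheng, P.-C. Liu, \emph{Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics}, arXiv:2606.06246.
\bibitem{YKL75} H.P. Yuen, R.S. Kennedy, M. Lax, IEEE Trans. Inf. Theory {\bf 21}, 125 (1975).
\bibitem{Mat13} K. Matsumoto, \emph{A new quantum version of $f$-divergence}, arXiv:1311.4722.
\bibitem{Iva87} I.D. Ivanovic, Phys. Lett. A {\bf 123}, 257 (1987).
\bibitem{Per88} A. Peres, Phys. Lett. A {\bf 128}, 19 (1988).
\bibitem{Lev95} L.B. Levitin, in \emph{Quantum Communications and Measurement}, edited by V.P. Belavkin, O. Hirota, R.L. Hudson (Plenum, New York, 1995), p. 439.

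\end{thebibliography}
\end{document}
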